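\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\CFR}{\mathit{CFR}}
\newcommand{\HFR}{\mathit{HFR}}
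\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\ind}{ind}

\title{A simpler proof of invariance for real Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Guth and Manolescu that real Heegaard Floer homology, in all four versions and with its module structure, is an invariant of a pointed three-manifold with involution. Stabilizations are handled by the maximum principle in the Jacobian, with no gluing of curves along a neck. Isotopies, handleslides and admissibility are handled together, by a flux argument. The topological input is the classical Reidemeister--Singer theorem.
\end{abstract}
\maketitle

\section{Introduction}

Seiberg--Witten theory for manifolds with an involution began with Tian and Wang \cite{TW}. It now includes Li's real monopole Floer homology \cite{Li}, and it underlies Miyazawa's exotic projective planes in $S^4$ \cite{Miy}. Guth and Manolescu \cite{GM} constructed a symplectic counterpart, modeled on the Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{OS}.

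Let $Y$ be a closed, connected, oriented $3$-manifold. Let $\tau$ be an involution whose fixed set $C$ is non-empty and of codimension two, and let $w\in C$. Write $\F=\Z/2$, and let $\cH_1(Y,\tau)$ be the quotient of $H_1(Y)/\mathrm{Tors}$ by its $\tau_*$-invariant subgroup. A real $\mathrm{Spin}^c$-structure $\s$ and a strongly $\s$-admissible real Heegaard diagram $\cH$ determine complexes $\CFR^\circ(\cH,\s)$, for $\circ\in\{-,\infty,+,\widehat{\ }\,\}$. The sum over $\s$ of their homologies is denoted $\HFR^\circ(Y,\tau,w)$.

\begin{theorem}[Guth--Manolescu]\label{thm:main}
Up to isomorphism of $\F[U]\otimes\Lambda^*\cH_1(Y,\tau)$-modules, $\HFR^\circ(Y,\tau,w)$ depends only on $(Y,\tau,w)$. More precisely, the chain homotopy type of $\CFR^\circ(\cH,\s)$ over $\F[U]$, with the action of each class in $\cH_1(Y,\tau)$ up to homotopy, depends only on $(Y,\tau,w,\s)$.
\end{theorem}

The proof in \cite{GM} goes one Heegaard move at a time, and has four main ingredients. Nagase's equivariant Reidemeister--Singer theorem \cite{Nag} supplies the moves. Winding keeps the intermediate diagrams admissible. Handleslides use Perutz's theorem \cite{Per}, proved with symplectic sums, and a degeneration to holomorphic rectangles. Stabilizations use a real version of the neck-stretching and gluing theorem \cite[Theorem 10.4]{OS}. The later naturality theorem \cite{GM2} builds on this result. There are also extensions to links \cite{Xiao}, sutured manifolds \cite{BGX} and integer coefficients \cite{Bon}.

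Our proof uses none of the four ingredients. It rests on three observations.

First, when a torus $E$ is attached to the Heegaard surface by a thin neck, the Jacobian nearly splits off $E$. The maximum principle then keeps holomorphic strips away from the region where the symmetric product degenerates. What remains is a smooth perturbation of an open subset of $\Sym^g(\Sigma)\times E$, so there is nothing to glue.

Second, any Lagrangian isotopy between two admissible Heegaard tori can be made exact by a symplectic flow which, at the end, respects the involution. We therefore need no area constraints and no intermediate admissible diagrams. For a handleslide, the isotopy can be written down in $\Sym^2(\C\smallsetminus\{0,1\})=(\C^*)^2$.

Third, a real splitting is determined by one of its halves, and the ordinary Reidemeister--Singer theorem can be applied to that half.

We take only definitions from \cite{GM}. We use standard monotone Floer theory, including its usual gluing at broken strips and disk bubbles. The other results that we quote are non-equivariant, and are stated where they are needed. As in Theorem~\ref{thm:main}, there is one basepoint throughout, and we do not discuss naturality.

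Several ideas are borrowed. Mirror disks are cancelled as in \cite{GM,FOOO}. Admissibility is related to areas in \cite[Lemma 4.12]{OS} and to monotonicity in \cite{Lek}. Viewing a handleslide as a Lagrangian isotopy is Perutz's idea, and the description of symmetric products of punctured spheres is well known; see \cite{LP}. Our degeneration is the simplest case of limit linear series \cite{EH}, and the reduction to a product resembles Seidel and Smith's treatment of the second Markov move \cite{SS}. The tubing arguments are in the spirit of \cite{GL,Rub}, and fixed point stabilizations already serve in \cite{GM} to simplify tubes that cross $C$.

\subsection*{Outline}
Section~\ref{sec:lag} contains the Floer theory and the flux argument. In Section~\ref{sec:diagrams} we prove stable equivalence and discuss admissibility. Section~\ref{sec:def} recalls the definition of the complexes, and Section~\ref{sec:inv} proves Theorem~\ref{thm:main}.

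\section{Real Lagrangian Floer homology}\label{sec:lag}

\subsection{The set-up}
Let $(M^{2n},\omega)$ be a closed, connected symplectic manifold with an anti-symplectic involution $R$. Let $V$ be a closed invariant symplectic submanifold of codimension two, and let $L\subset M\smallsetminus V$ be a Lagrangian torus. We assume:
\begin{itemize}
\item[(A1)] $\pi_1(M)$ is abelian, $\pi_1(L)$ injects into it, and $[\omega]=c_1(M)=\mathrm{PD}[V]$ on $\pi_2(M)$;
\item[(A2)] the number of holomorphic disks of Maslov index $2$ on $L$ through a generic point of $L$ is even.
\end{itemize}
Both conditions persist under Lagrangian isotopy. By (A1), sphere bubbles and disk bubbles on $L$ have index at least $2$. A disk on the fixed Lagrangian $M^R$ doubles to a sphere, and its index is the area of that sphere, which can be $1$.

Write $\Omega(L,L')$ for the space of paths from $L$ to $L'$. A path in $\Omega(L,M^R)$ doubles to a path in $\Omega(L,RL)$.

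\begin{definition}
A union $\Omega$ of components of $\Omega(L,M^R)$ is \emph{monotone} if the Maslov index is twice the area for every loop in $\Omega(L,RL)$ based at the double of a path in $\Omega$.
\end{definition}

Fix a monotone $\Omega$, and suppose that $L$ is transverse to $M^R$. The \emph{generators} are the constant paths in $\Omega$. Let $\cJ$ be the contractible space of paths $(J_t)_{t\in[0,1]}$ of $\omega$-tame almost complex structures that preserve $TV$ and satisfy $J_tR_*=-R_*J_{1-t}$. A \emph{real strip} is a $J$-holomorphic strip $u\colon\R\times[0,1]\to M$ between generators, with $u(s,0)\in L$ and $u(s,1-t)=Ru(s,t)$. Its half $t\le 1/2$ is a Floer strip for $(L,M^R)$, whose index we call $\ind_R(u)$. By monotonicity, $\omega(u)-\ind_R(u)$ depends only on the endpoints. Also, $u\cdot V\ge0$.

\subsection{The complex}
Call $J\in\cJ$ \emph{regular} if the real strips of index at most $1$ are transversely cut out, and no $J_t$-holomorphic sphere of area $1$ meets a generator. Let $\CFR^-(L,\Omega)$ be the free $\F[U]$-module on the generators. For an integral $1$-cocycle $\xi$ on $M$, put
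\[
\partial\x=\sum_u U^{u\cdot V}\y,\qquad
A_\xi\x=\sum_u \xi\bigl(u(\cdot,0)\bigr)\,U^{u\cdot V}\y .
\]
Here $u$ runs over real strips of index $1$ from $\x$ to any $\y$, modulo translation. An \emph{equivalence} will mean an $\F[U]$-linear chain homotopy equivalence that commutes up to homotopy with each $A_\xi$.

\begin{proposition}\label{prop:floer}
\textup{(a)} The regular $J$ form an open dense subset of $\cJ$, on which $\partial$ and $A_\xi$ are finite sums and are locally constant.

\textup{(b)} We have $\partial^2=0$, and $A_\xi$ is a chain map. Up to equivalence, the complex is independent of the regular $J$, and is unchanged by exact Lagrangian isotopies of $L$ in $M\smallsetminus V$.
\end{proposition}

\begin{proof}
This is monotone Floer theory for the pair $(L,M^R)$, as in \cite{Oh,FHS,MS}, once the bubbles are accounted for. Spheres of area $1$ are simple, so for generic $J$ they come in families of the expected dimension. (Those inside $V$ can be made regular in $V$, and their normal degree is positive.) As $t$ varies they sweep out a set of dimension $2n-1$. The invariant ones form a family of dimension $n-2$, whose real points sweep out dimension $n-1$ in $M^R$. Generically none of them meets a generator, so a generic $J$ is regular.

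Consider half-strips of index at most $1$, for structures converging to a regular $J$. A bubble in their limit would be an index $1$ disk attached to a constant strip, and regularity excludes this. Part (a) follows from the implicit function theorem. In (b) we may now take all data to be generic.

The identities in (b) come from the ends of one-dimensional moduli spaces of half-strips. For continuation maps and their homotopies, $J$ and the boundary condition $L_s$ depend on $s$. Exactness and monotonicity bound the energy, and $u\cdot V\geq0$ because $L_s$ avoids $V$. Besides broken strips, there are two kinds of ends:
\begin{itemize}
\item[(i)] a rigid half-strip with an index $1$ disk on $M^R$;
\item[(ii)] for the translation-invariant equation, a constant strip with an index $2$ disk on $L$ or on $M^R$.
\end{itemize}
The disks on $L$ all have weight $U^2$, and cancel by (A2). Each of the disks on $M^R$ doubles to a simple sphere; in case (ii), a multiple cover would give a sphere of area $1$ through a generator. Replacing the disk by the opposite hemisphere is therefore a free involution on these ends. It changes neither $u\cdot V$ nor the boundary on $L$. Hence only broken strips contribute.

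For the claims about $A_\xi$, weight each end by $\xi(u(\cdot,0))$. This weight is additive under concatenation and vanishes on disks.
\end{proof}

\subsection{Flux}
We will use the following remark here and in Moser's argument.
\begin{itemize}
\item[$(*)$] Any $1$-form $\sigma$ can be changed by an exact form so that its $\omega$-dual vector field is tangent to $V$.
\end{itemize}
Indeed, subtract $dh$, where $h$ vanishes on $V$ and $dh=\sigma$ on the symplectic normal bundle. This works in families. By averaging, it preserves the condition $R^*\sigma=-\sigma$, which says that the vector field is $R$-invariant.

\begin{proposition}\label{prop:flux}
Let $L_s$, $s\in[0,1]$, be any Lagrangian isotopy in $M\smallsetminus V$, carrying $\Omega_0$ to $\Omega_1$. If $\Omega_0$ and $\Omega_1$ are monotone, then $\CFR^-(L_0,\Omega_0)$ and $\CFR^-(L_1,\Omega_1)$ are equivalent.
\end{proposition}

\begin{proof}
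We may assume $\Omega_0\ne\emptyset$. Let $a_s\in H^1(L_0;\R)$ be the flux, so that $a_s(\gamma)$ is the area swept out by a loop $\gamma$ up to time $s$.

Suppose that $R_*[\gamma]=[\gamma]$ in $H_1(M)$. As $\pi_1(M)$ is abelian, there is a cylinder from $\gamma$ to $R\gamma$ which is a loop based at the double of a path in $\Omega_0$. The isotopy attaches to it the trace of $\gamma$ and the mirror image of that trace. This preserves the index and changes the area by $\pm2a_1(\gamma)$. Monotonicity at both ends gives $a_1(\gamma)=0$.

Thus $a_1$ vanishes on the intersection of the rational subspaces $H_1(L_0;\R)$ and $H_1(M;\R)^{R_*}$. It therefore extends to an anti-invariant class in $H^1(M;\R)$. Choose a smooth family of closed $1$-forms $\sigma_s$ on $M$, as in $(*)$, with
\[
[\sigma_s]|_{L_0}=a_s,\qquad \sigma_0=0,\qquad R^*\sigma_1=-\sigma_1 .
\]
Let $\psi_s$ be the time-one map of the flow generated by $\sigma_s$. The isotopy $\psi_s^{-1}(L_s)$ avoids $V$ and has zero flux on each interval $[0,s]$, so it is exact. By Proposition~\ref{prop:floer}, $L_0$ and $\psi_1^{-1}(L_1)$ have equivalent complexes. Finally, $\psi_1$ is isotopic to the identity through maps preserving $\omega$, $R$ and $V$, so it identifies the complex of $\psi_1^{-1}(L_1)$ with that of $L_1$.
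\end{proof}

\section{Real Heegaard diagrams}\label{sec:diagrams}

\subsection{Real splittings}
A \emph{half} of $Y$ is a set $W=\{f\le0\}$, where $f\circ\tau=-f$ and $0$ is a regular value. It may be disconnected. Its boundary contains $C$ and determines a framing of $C$. Halves exist: take $f$ to be a linear normal coordinate near $C$, and generic elsewhere. A \emph{real Heegaard splitting} is a half which is a handlebody. Isotopies of $Y$ will be equivariant and will fix $w$.

Let $\ba\subset W$ be a union of disjoint proper arcs with $\ba\cap\tau\ba=\emptyset$. This condition says that no foot lies on $C$ and no two feet are exchanged. \emph{Tubing} along $\ba$ produces the half
\[
W_\ba=(W\smallsetminus\nu\ba)\cup\nu(\tau\ba).
\]

There are two kinds of \emph{stabilization} in \cite{GM}. A \emph{free} one is tubing along a small trivial arc away from $C$. A \emph{fixed point} one is the connected sum, at a point of $C\smallsetminus w$, with the half $\{|z_1|\le|z_2|\}$ of $S^3\subset\C^2$. Here $S^3$ has either orientation, and its involution swaps $z_1$ and $z_2$. A fixed point stabilization changes the framing by $\pm1$, and creates a meridian disk whose boundary crosses $C$ once.

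Write $\sim$ for the equivalence relation generated by isotopies and stabilizations. Two stabilizations of one half can be isotoped into disjoint balls, where they commute. So $W\sim W'$ means that $W$ and $W'$ have isotopic iterated stabilizations.

\begin{lemma}\label{lem:arc}
Let $a$ and $a'$ be properly isotopic arcs in $W$, each disjoint from its image under $\tau$. Then $W_a\sim W_{a'}$.
\end{lemma}

\begin{proof}
In a generic isotopy the two feet are never exchanged by $\tau$. So $W_a$ changes by an isotopy, except when a foot crosses $C$. We may thus assume that $a'$ is obtained by dragging one foot along a short arc $\lambda\subset\partial W$ that crosses $C\smallsetminus w$ once.

Make a fixed point stabilization $W'$ at a point of $C$ next to $\lambda$, and let $D$ be the new meridian disk. Let $\lambda'$ be the band sum of $\lambda$ and $\partial D$ along the segment of $C$ between them. Then $\lambda'$ misses $C$, so dragging the foot along $\lambda'$ changes $W'_a$ by an isotopy. Pushing across $D$ and the band shows that the resulting arc is isotopic to $a'$ relative to its feet. Hence $W'_a$ and $W'_{a'}$ are isotopic, and these are stabilizations of $W_a$ and $W_{a'}$.
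\end{proof}

Call $\ba$ a \emph{tunnel system} if $W\smallsetminus\nu\ba$ is a disjoint union of handlebodies. We use the classical Reidemeister--Singer theorem in the following form \cite[Sections 2.2, 2.4 and 7]{Sch}. \emph{A compact, connected, oriented $3$-manifold with non-empty boundary has a tunnel system. Any two are related by isotopies, slides of one arc over others, and insertions and deletions of small trivial arcs.} (Boundary spheres can be removed beforehand by inserting trivial arcs.)

\begin{proposition}\label{prop:stable}
Real Heegaard splittings exist, and any two have isotopic iterated stabilizations.
\end{proposition}

\begin{proof}
Let $W$ be a half and $\ba$ a tunnel system with generic feet. Then $W_\ba$ is a disjoint union of handlebodies. Since $Y$ is connected and handlebodies have connected boundary, $W_\ba$ is a real Heegaard splitting.

Its class $[W]$ under $\sim$ does not depend on $\ba$. Indeed, inserting a trivial arc is a free stabilization. An isotopy or slide of an arc $a\subset\ba$ is an isotopy of $a$ in the half $W_{\ba\smallsetminus a}$, so Lemma~\ref{lem:arc} applies. If $W$ is already a splitting, then $[W]$ is its own class. It remains to show that $[W]$ is the same for all halves.

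Isotopies and stabilizations preserve $[W]$, since we can stabilize away from $\ba$. So does tubing along an arc $a$. To see this, choose a tunnel system $\ba$ for $W\smallsetminus\nu a$, with generic feet in $\partial W\smallsetminus\nu(a\cup\tau a)$. Then $\ba$ is a tunnel system for $W_a$, while $a\cup\ba$ is one for $W$, and $(W_a)_\ba=W_{a\cup\ba}$.

Now let $W_0$ and $W_1$ be halves. After fixed point stabilizations they induce the same framing, and after an isotopy they agree near $C$. Join their defining functions by a path of anti-invariant functions that is constant near $C$. The action is free elsewhere, so for a generic path the zero set changes by isotopies and mirror pairs of Morse surgeries. A surgery of index $1$ or $2$ is a tubing or its inverse. One of index $0$ or $3$ replaces $W$ by $(W\smallsetminus B)\cup\tau B$ for a small interior ball $B$, or the reverse. That replacement is undone by tubing along an arc from $\partial B$ to $\partial W$. Hence $[W_0]=[W_1]$.
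\end{proof}

\subsection{Real $\mathrm{Spin}^c$-structures}
A \emph{real Heegaard diagram} $\cH=(\Sigma,\balpha,\bbeta,w)$ consists of the boundary $\Sigma$ of a real splitting $W$, of genus $g$, and a cut system $\balpha\subset\Sigma\smallsetminus w$ for $W$ transverse to $\bbeta=\tau\balpha$. Put
\[
M=\Sym^g(\Sigma),\qquad V_z=z+\Sym^{g-1}(\Sigma),\qquad V=V_w,\qquad \Ta=\alpha_1\times\dots\times\alpha_g .
\]
Let $R$ be the involution induced by $\tau$, and let $\Tb=R\Ta$.

Choose an anti-invariant Morse function compatible with $\cH$. Away from the critical points, its gradient determines a real $\mathrm{Spin}^c$-structure $\s_0$. For $\x\in\Ta\cap M^R$, the structure $\s_w(\x)$ of \cite{GM} agrees with $\s_0$ outside ball neighborhoods of the trajectories through $\x$ and $w$. This property characterizes it. Indeed, a map $h\colon\partial B\to S^1$ with $h\circ\tau=\bar h$ on the boundary of an invariant ball is $\pm e^{i\phi}$ with $\phi$ odd, so it extends over $B$ with the same symmetry.

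We need to label paths as well as intersection points; compare \cite{Bon}.

\begin{lemma}\label{lem:label}
The map $\s_w$ extends to a locally constant map on $\Omega(\Ta,M^R)$, which is unchanged along isotopies of $\balpha$ in $\Sigma\smallsetminus w$. Suppose that $\balpha'$ is obtained by a handleslide in $\Sigma\smallsetminus w$, with $\alpha_1'$ the band sum of $\alpha_1$ and a push-off of $\alpha_2$. Then the two maps agree on paths that start at a point of $\Ta\cap\mathbb T_{\alpha'}$ away from the band.
\end{lemma}

\begin{proof}
Regard the double of a path as a moving divisor in a collar $\Sigma\times[0,1]\subset Y$. Continue it along trajectories to the critical points of index $1$ and $2$, and subtract the trajectory through $w$. The resulting $1$-chain is reversed by $\tau$. It defines a line bundle with real structure on the complement of the critical points, trivialized off the chain.

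Orient the chain so that twisting $\s_0$ by this bundle kills $c_1$ on small spheres around the critical points. The twisted structure then extends uniquely over these points, which come in pairs. For a constant path $\x$ it is $\s_w(\x)$, by the characterization above. Its isomorphism class is unchanged when the path and the Morse data are deformed. An isotopy of $\balpha$ is realized by such a deformation. So is a handleslide, without disturbing the trajectories through $w$ and the given starting point.
\end{proof}

Let $\Omega_\s(\balpha)\subset\Omega(\Ta,M^R)$ be the preimage of $\s$.

\subsection{Admissibility}
A \emph{periodic domain} $P$ is a $2$-chain in $\Sigma$ with multiplicity $0$ at $w$, whose boundary is a combination of alpha and beta curves. It caps off to a class $H(P)\in H_2(Y)$. Put $N(P)=\frac12\langle c_1(\s),H(P)\rangle$. The diagram is \emph{strongly $\s$-admissible} if every $P\ne0$ with $N(P)\ge0$ has a multiplicity greater than $N(P)$. Stabilization preserves this property.

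Call an area form $dA$ \emph{balanced} if $\tau^*dA=-dA$, the total area is $1$, and every periodic domain $P$ has area $N(P)$.

\begin{lemma}\label{lem:area}
A real diagram is strongly $\s$-admissible if and only if it has a balanced area form. Every real splitting has such a diagram.
\end{lemma}

\begin{proof}
Strong admissibility says that each non-zero chain $P-N(P)\Sigma$ has multiplicities of both signs. By Stiemke's alternative, this holds if and only if the regions can be given positive areas for which all these chains have area zero. The mirror domain $\bar P=-\tau_*P$ has $N(\bar P)=N(P)$, because $\tau^*c_1(\s)=-c_1(\s)$. So the areas can be averaged under $\tau$, which proves the first claim.

For the second, start with any real diagram and any anti-invariant $dA$ of total area $1$. The linear function $\delta(P)=\int_PdA-N(P)$ satisfies $\delta(\bar P)=\delta(P)$. The map $P\mapsto[\partial_\alpha P]\in H_1(\Sigma)$ is injective. So there is an area-preserving isotopy fixing $w$ which, applied to $\balpha$, changes the area of each $P$ by $-\delta(P)/2$. The mirror isotopy of $\bbeta$ does the same, and $dA$ becomes balanced. A small Hamiltonian perturbation restores transversality.
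\end{proof}

\section{Definition of real Heegaard Floer homology}\label{sec:def}

\subsection{The symplectic manifold}
A complex structure $j$ on $\Sigma$ makes $M$ a complex manifold $M_j$. We call $j$ \emph{real} if $\tau$ is anti-holomorphic. Let $\eta=\mathrm{PD}[V]$. We use the following smoothing theorem of Richberg \cite{Ric} and Varouchas \cite{Var}; see \cite[Section 7]{Per}.

\begin{theorem}\label{thm:smooth}
Let $T$ be a current on a compact complex manifold which is locally $dd^c$ of a continuous strictly plurisubharmonic function, and which is smooth near a closed set $K$. Then $T+dd^ch$ is a K\"ahler form for some continuous function $h$ vanishing near $K$.
\end{theorem}

For an area form $dA$, this applies to the current $T_{dA}=\int_\Sigma[V_z]\,dA(z)$ on $M_j$. Its local potentials are $\sum\varphi(z_i)$, where $dd^c\varphi=dA$, and off the diagonal it is the product form.

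\begin{lemma}\label{lem:monotone}
Let $dA$ be balanced and $j$ real. There is an anti-invariant K\"ahler form $\omega$ on $M_j$, in the class $\eta$, for which $\Ta$ is Lagrangian, \textup{(A1)} and \textup{(A2)} hold, and $\Omega_\s(\balpha)$ is monotone. A surface with boundary on $\Ta\cup\Tb$ has the same area as its domain.
\end{lemma}

\begin{proof}
Smooth $T_{dA}$ relative to $\Ta\cup\Tb$, and replace the result $\omega$ by $(\omega-R^*\omega)/2$. The claims about areas and about $[\omega]$ follow from Stokes' theorem. Condition (A1) is the standard topology of $\Sym^g(\Sigma)$ \cite[Section 2]{OS}, and (A2) for Heegaard tori is \cite[Theorem 3.15]{OS}.

By \cite[Theorem 4.9]{OS}, a loop in $\Omega(\Ta,\Tb)$ with domain $P+k\Sigma$, based at a generator in the class $\s$, has index $2N(P)+2k$. The same formula holds at the double of any path in $\Omega_\s(\balpha)$. Indeed, a generic path misses $V$ and the diagonal, so an isotopy of $\balpha$ in $\Sigma\smallsetminus w$ shrinks it to a constant path. Together with the mirror isotopy of $\bbeta$, this changes neither side of the formula. The area of the loop is $N(P)+k$, so $\Omega_\s(\balpha)$ is monotone.
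\end{proof}

\subsection{The complexes}
Set $\CFR^-(\cH,\s)=\CFR^-(\Ta,\Omega_\s(\balpha))$. The other three versions are its tensor products with $\F[U^{\pm1}]$, $\F[U^{\pm1}]/\F[U]$ and $\F[U]/(U)$. So it suffices to treat $\CFR^-$.

A closed curve $\gamma\subset\Sigma$ is dual to a class in $H^1(\Sigma)=H^1(M)$. The corresponding operator $A_\gamma$ weights a strip by the intersection number $a$ of $\gamma$ with the alpha boundary of its domain. On a real loop with domain $P+k\Sigma$ we have $a=\pm\gamma\cdot H(P)$, and $H(P)$ is anti-invariant. So if $\gamma$ is invariant in $H_1(Y)/\mathrm{Tors}$, the weight is the coboundary of a function on generators, and that function is a null-homotopy of $A_\gamma$. For any $\gamma$, the weight $\binom a2$ gives a null-homotopy of $A_\gamma^2$. Thus the $A_\gamma$ induce the action of $\Lambda^*\cH_1(Y,\tau)$ on homology. Equivalences between different diagrams will commute up to homotopy with $A_\gamma$ for each class $\gamma\in H_1(Y)$.

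\begin{remark}
These are the complexes of \cite{GM}. The K\"ahler form there lies in a slightly different class, but the differential depends only on $J$, and a $J$ near $\Sym^g(j)$ is tamed by both forms.

Nothing is lost by taking $J$ near $\Sym^g(j)$ in \cite{GM}. That definition needs strips to have non-negative domains, which is arranged as in \cite{OS}: one asks that $J=\Sym^g(j)$ along $V_z$ for one point $z$ in each region, including $w$. Such $J$ form a contractible space, and the proof of Proposition~\ref{prop:floer} applies to paths in it. The energy is bounded because, by Lemma~\ref{lem:monotone}, only finitely many non-negative domains have a given index. Bubbles inside $V_z$ cannot be perturbed. However, they lie in the exceptional set of the Abel--Jacobi map of $V_z$, which has complex codimension at least two in $M$, so generic rigid strips miss them.
\end{remark}

\section{Proof of invariance}\label{sec:inv}

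\subsection{Diagrams for the same splitting}
A \emph{tame form} on $M_j$ is a closed $2$-form in the class $\eta$ that tames $\Sym^g(j)$. A \emph{tame pair} $(j,L)$ consists of a complex structure $j$, not necessarily real, and a torus $L\subset M_j\smallsetminus V$ which is Lagrangian for some tame form. By Theorem~\ref{thm:smooth}, $(j,\Ta)$ is a tame pair for every $j$. Tameness can also be checked locally.

\begin{lemma}\label{lem:local}
Let $S\subset\Sigma\smallsetminus w$ be a compact subsurface, $K$ a component of $\Sym^g(S)$, and $\rho$ a smooth strictly plurisubharmonic function near $K$. If a torus $L\subset\operatorname{int}K$ is Lagrangian for $dd^c\rho$, then $(j,L)$ is tame.
\end{lemma}

\begin{proof}
Solve Poisson's equation to find a strictly subharmonic $\varphi_0$ on $S$ vanishing on $\partial S$. It is negative in the interior. Put $\varphi=e^{k\varphi_0}$, and extend $dd^c\varphi$ to an area form $dA$ on $\Sigma$. On $K$, the current $T_{dA}$ has the potential $\psi=\sum\varphi(z_i)$. We have $\psi\ge1$ on the frontier of $K$, and $\psi<1/4$ on $L$ for large $k$.

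Choose $\delta>0$ with $|\delta\rho|<1/4$ on $K$, and replace $\psi$ by $\max(\psi,\frac12+\delta\rho)$. The potential is unchanged near the frontier and is still strictly plurisubharmonic. The new current equals $\delta\,dd^c\rho$ near $L$. Smooth it relative to $L$, and rescale.
\end{proof}

Note that the topological spaces $M$ and $M^R$ do not depend on $j$.

\begin{lemma}\label{lem:path}
Let $\balpha,\balpha'\subset\Sigma\smallsetminus w$ be cut systems for $W$. For any $j$ and $j'$, there is a smooth path of tame pairs from $(j,\Ta)$ to $(j',\mathbb T_{\alpha'})$ which carries $\Omega_\s(\balpha)$ to $\Omega_\s(\balpha')$.
\end{lemma}

\begin{proof}
The cut systems are related by isotopies and handleslides in $\Sigma\smallsetminus w$ \cite[Proposition 2.2 and Section 7]{OS}. Isotopies and changes of $j$ give paths of the required kind, by Lemma~\ref{lem:label}. So suppose that $\alpha_1'$ is obtained by sliding $\alpha_1$ over $\alpha_2$. These three curves are parallel to the boundary circles of a pair of pants $\Pi$, which contains them and misses $w$ and the other curves.

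We first work in the Riemann sphere. For $t\in[0,1]$, define near $(0,1)$ the map
\[
F_t(z_1,z_2)=\bigl(z_1z_2^{\,t},\ (1-z_2)(1-z_1)^t\bigr).
\]
Its derivative at $(0,1)$ is $\operatorname{diag}(1,-1)$, so all the $F_t$ are biholomorphic on one bidisk. Let $T(r_1,r_2)\subset(\C^*)^2$ be the torus with radii $r_1,r_2$. For small $r$, the torus $F_t^{-1}T(r,r)$ is Lagrangian for $dd^c|F_t|^2$. At $t=0$ it is a product of circles around $0$ and $1$.

The map $F_1$ extends to an isomorphism $\Sym^2(\C\smallsetminus\{0,1\})\to(\C^*)^2$, since a monic quadratic is determined by its values at $0$ and $1$. In these coordinates, $z\mapsto1/z$ takes $T(r,r)$ to $T(1/r,1)$. Join these two through the tori $T(r_1,r_2)$, which are Lagrangian for $dd^c|F_1|^2$. Then run the first family backwards, transformed by $z\mapsto1/z$. We end at a product of circles around $\infty$ and $1$.

The whole path avoids small closed disks around $0$, $1$ and $\infty$. Choose the complex structure on $\Sigma$ so that $\Pi$ is the sphere with these disks removed, and multiply the path by $\alpha_3\times\dots\times\alpha_g$. Each torus is tame by Lemma~\ref{lem:local}. For $S$, take $\Pi$ or two annuli in $\Pi$, together with annuli around $\alpha_3,\dots,\alpha_g$. For $\rho$, add strictly subharmonic functions on the latter annuli to the potentials above. Up to isotopies of curves in $\Pi$, the path runs from $\Ta$ to $\mathbb T_{\alpha'}$.

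All the tori involved include into $K=\Sym^2(\Pi)\times\alpha_3\times\dots\times\alpha_g$ by homotopy equivalences. So the components of their path spaces are identified through $\Omega(K,M^R)$. In particular, the component of a path starting in $\Ta\cap\mathbb T_{\alpha'}$ is carried to the component of the same path. Lemma~\ref{lem:label} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:same}
Two strongly $\s$-admissible real diagrams for the same splitting have equivalent complexes, for any auxiliary choices.
\end{proposition}

\begin{proof}
Let $(j_i,\omega_i,L_i)$, $i=0,1$, be the real complex structures, forms and alpha tori. Take a path $(j_s,L_s)$ from Lemma~\ref{lem:path}. Taming is an open condition, and the tame forms vanishing on a given torus form a convex set. So we can trivialize the family $(M_{j_s},L_s)$ and use a partition of unity in $s$ to join $\omega_0$ to $\omega_1$ by tame forms $\omega_s$ vanishing on $L_s$.

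Choose also a path from $(j_0,\omega_0)$ to $(j_1,\omega_1)$ through real complex structures and anti-invariant tame forms. Complex structures form a contractible space, so the two paths bound a disk of pairs $(j_b,\omega_b)$ with $\omega_b$ tame. Apply Moser's argument, with primitives chosen as in $(*)$, first equivariantly along the real path and then across the disk. We obtain symplectomorphisms
\[
G_b\colon(M_{j_b},\omega_b,V)\to(M_{j_0},\omega_0,V),\qquad G_0=\mathrm{id},
\]
which commute with $R$ along the real path.

In particular, $G_1$ identifies the second complex with that of $G_1(L_1)$. Along the first path, $G_s(L_s)$ is a Lagrangian isotopy from $L_0$ to $G_1(L_1)$ in $M_{j_0}\smallsetminus V$. The disk deforms $(G_s)$, relative to its ends, to a path of homeomorphisms preserving $M^R$. So the isotopy carries the first $\Omega_\s$ to the image under $G_1$ of the second. Both are monotone, and Proposition~\ref{prop:flux} applies.
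\end{proof}

\subsection{Stabilizations}
Let $\cH$ be strongly $\s$-admissible, and fix a real $j$. Let $\cH'$ be a stabilization at an orbit $Z=\{p,\tau p\}$ of one or two points, away from $w$ and the curves. Its genus is $g'=g+|Z|$, and we call its tori $\Ta'$ and $\Tb'$.

At each $p\in Z$ we attach a square torus $E_p=\C/\Z[i]$, at its point $q=(1+i)/2$. In the coordinate $x+iy$, the new curves are $\alpha_p=\{y=0\}$ and $\beta_p=\{x=0\}$. The involution $E_p\to E_{\tau p}$ is $(x,y)\mapsto\pm(y,x)$. This describes all kinds of stabilization at once. Put
\[
E=\prod_{p\in Z}E_p,\qquad X=M\times E,\qquad L=\Ta\times\prod_{p\in Z}\alpha_p .
\]
Let $E^\circ=\prod(E_p\smallsetminus q)$. For $r<1/2$, let $E(r)\Subset E^\circ$ be the product of the open $r$-neighborhoods of the sets $\alpha_p\cup\beta_p$, and let $X(r)=M\times E(r)$.

Choose local coordinates $z$ at $p$ and $z'$ at $q$, in which the involution is conjugation. Plumbing by $zz'=\ep$ gives a family of curves $\Sigma_\ep$ over a small disk $\Delta$. The curve $\Sigma_0$ is nodal. For $\ep>0$, the curve $\Sigma_\ep$ is the surface of $\cH'$ with a real complex structure. Let $M_\ep=\Sym^{g'}(\Sigma_\ep)$, with complex structure $I_\ep$, and let $I_0$ be the product complex structure on $X$.

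The nodes are separating, so $H^1(\Sigma_\ep;\Z)$ is a constant lattice of full rank in the vector bundle $H^1(\Sigma_\ep;\cO)$, even at $\ep=0$. By the exponential sequence, the quotient $\cP\to\Delta$ is a holomorphic family of compact tori, carrying Poincar\'e line bundles locally; compare \cite[Sections 9.2 and 9.4]{BLR}. Twist by $\cO(gw+\sum0_p)$, where $0_p\in E_p$ is the origin. Then
\[
\cP_\ep=\Pic^{g'}(\Sigma_\ep)\quad(\ep\ne0),\qquad
\cP_0=\Pic^g(\Sigma)\times\prod\Pic^1(E_p)=\Pic^g(\Sigma)\times E .
\]
The lattice identifies every fiber with $\cP_0$ as a real torus, carrying a linear complex structure $i_\ep$ that depends smoothly on $\ep$. Let $\pi\colon\cP\to E$ be the resulting projection. Write $\AJ(D)=\cO(D)$ for the Abel--Jacobi map.

Over $E^\circ$, the symmetric product does not degenerate.

\begin{lemma}\label{lem:embed}
For small $\ep>0$ there are equivariant open embeddings $\Phi_\ep\colon X(0.4)\to M_\ep$ such that:
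\begin{itemize}
\item[(a)] $\Phi_\ep(D,e)=D+\sum e_p$ near $L\cup RL$, and $\Phi_\ep^{-1}(V_w)=V\times E(0.4)$;
\item[(b)] $\Phi_\ep^*I_\ep$ and $\AJ\circ\,\Phi_\ep$ extend smoothly to $\ep=0$, as $I_0$ and $\AJ\times\mathrm{id}$;
\item[(c)] $\Phi_\ep(X(0.2))$ contains every $D$ with $\pi\AJ(D)\in E(0.1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cN$ be the set of pairs $(\cL,[\sigma])$, where $\cL\in\pi^{-1}(E^\circ)$ and $\sigma$ is a non-zero section of $\cL$, up to scale. For $\ep\ne0$, its fiber $\cN_\ep$ is the open set $(\pi\AJ)^{-1}(E^\circ)\subset M_\ep$. For $e_p\ne q$, the bundle $\cO(e_p)$ on $E_p$ has exactly one section with each value at $q$. So over $\ep=0$ every section on $\Sigma$ extends uniquely to $\Sigma_0$, and $\cN_0=M\times E^\circ$.

We claim that $\cN\to\Delta$ is a submersion of complex manifolds. Fix an invariant set $B\subset\Sigma$ of $k\ge g'$ points, away from $w$ and the necks. By Riemann--Roch and the unique extension property, $h^0(\cL(B))=k+1$ on all of $\pi^{-1}(E^\circ)$. By Grauert's theorem these spaces of sections form, locally, a vector bundle. Its projectivization is globally defined and submerses onto $\Delta$. The fibers are open subsets of $\Sym^{g'+k}(\Sigma_\ep)$ for $\ep\ne0$, and $\Sym^{g+k}(\Sigma)\times E^\circ$ for $\ep=0$.

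In this manifold, $\cN$ is cut out by $k$ equations, which say that the section of $\cL(B)$ vanishes at each point of $B$. They are transverse on every fiber, because the divisors $V_z$ of a symmetric product are smooth and meet transversely for distinct $z$. This proves the claim, and shows that $\cN\to\pi^{-1}(E^\circ)$ is proper. For the same reason, the hypersurface $\{\sigma(w)=0\}\subset\cN$ submerses onto $\Delta$.

Now restrict to real $\ep$, where the involution acts on each fiber. Near $L\cup RL$, the map $(\ep,D,e)\mapsto D+\sum e_p$ trivializes $\cN$. Lift $\partial/\partial\ep$ to a vector field that agrees with this trivialization near $L\cup RL$ and is tangent to $\{\sigma(w)=0\}$. Average it under the involution. Its flow from $\cN_0$ defines $\Phi_\ep$. Parts (a) and (b) hold by construction, and (c) follows from properness.
\end{proof}

\begin{lemma}\label{lem:max}
Fix $m$, and let $\ep>0$ be sufficiently small. Let $u$ be an $I_\ep$-holomorphic strip for $(\Ta',\Tb')$, or a disk on one of these tori, whose domain has multiplicities at most $m$. Then $\pi\AJ(u)$ lies in $E(0.1)$.
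\end{lemma}

\begin{proof}
The boundary of $u$ on $\Ta'$ consists of a path in each alpha curve. Suppose that one of these paths passes $k$ times through a generic point $z$. Near each passage, the corresponding coordinate of $u$ covers one side of the curve. So $u$ meets $V_{z_+}\cup V_{z_-}$ at least $k$ times, for points $z_\pm$ close to $z$ on either side. By positivity of intersections, $k\le2m$. The same holds on $\Tb'$. Hence the boundary of $u$ has length bounded independently of $u$ and $\ep$.

Lift $\AJ(u)$ to an $i_\ep$-holomorphic map $\tilde u$ into the vector space covering $\cP_0$. Choose the lift so that an end of the strip, or a boundary point of the disk, lies in a fixed fundamental domain with $|x|,|y|\le1/2$ for each $E_p$. By Lemma~\ref{lem:embed}(b) and the length bound, $\tilde u$ is uniformly bounded on the boundary. It is harmonic, so it is uniformly bounded everywhere.

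Fix $p$, and regard $Q=xy$ as a quadratic form on this vector space. Again by Lemma~\ref{lem:embed}(b), $y(\tilde u)=o(1)$ on the alpha boundary and $x(\tilde u)=o(1)$ on the beta boundary, uniformly as $\ep\to0$. So $Q(\tilde u)=o(1)$ on the whole boundary. The form
\[
Q_\ep=\tfrac12(Q-Q\circ i_\ep)
\]
is the real part of an $i_\ep$-complex quadratic form, so $Q_\ep(\tilde u)$ is harmonic. Moreover $Q_\ep\to Q$, since $Q\circ i_0=-Q$. By the maximum principle, $Q(\tilde u)=o(1)$ everywhere. Once $|xy|<0.01$, one of $|x|$ and $|y|$ is less than $0.1$.
\end{proof}

\begin{proposition}\label{prop:stab}
The complexes $\CFR^-(\cH,\s)$ and $\CFR^-(\cH',\s)$ are equivalent.
\end{proposition}

\begin{proof}
Give $X$ the product form, the product involution and the divisor $V\times E$. Let $\Omega$ consist of the paths from $L$ to $X^R$ that project into $\Omega_\s(\balpha)$. The space of paths in $E$ from $\prod\alpha_p$ to $\prod\beta_p$ is contractible. Strips, disks and spheres in $E$ with these boundary conditions have zero area, so the holomorphic ones are constant. It follows that (A1) and (A2) hold and that $\Omega$ is monotone. If $J$ is regular on $M$, then $J\times i$ is regular on $X$, and it gives
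\[
\CFR^-(L,\Omega)=\CFR^-(\cH,\s).
\]
The generators of $\cH'$ are the points $\x'=\x+\sum0_p$. We have $\s_w(\x')=\s_w(\x)$, since the gradients agree outside balls. So $\Phi_\ep$ matches the generators in $\Omega$ with those of $\CFR^-(\cH',\s)$. We will choose data for which it also matches the real strips of index at most $1$, which we call \emph{relevant}.

On $X$, a connected $I_0$-holomorphic configuration of strips and bubbles through a generator lies in $M\times\{0\}$. By Gromov compactness, $I_0$ has an open neighborhood $\mathcal U\subset\cJ$ for which all relevant strips lie in $X(0.2)$.

On $M_\ep$, use the forms of Lemma~\ref{lem:monotone}, giving the regions of $\cH'$ areas that are independent of $\ep$. Relevant strips then have area bounded independently of $\ep$. So the components of any $I_\ep$-holomorphic limit of relevant strips have non-negative domains with multiplicities at most some fixed $m$. Take $\ep$ small for this $m$. Lemma~\ref{lem:max} applies to the strip and disk components, and $\AJ$ is constant on spheres. By Lemma~\ref{lem:embed}(c), the limit lies in $\Phi_\ep(X(0.2))$. By Gromov compactness, so do all relevant strips for $J'$ near $I_\ep$.

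Let $\chi$ be an invariant cutoff function supported in $X(0.4)$ and equal to $1$ on $X(0.3)$. Define $J^\ep$ at $v\in X$ to be the value there of $\Phi_{\chi(v)\ep}^*I_{\chi(v)\ep}$, and to be $I_0$ where $\chi=0$. Then $J^\ep\to I_0$, so we can fix $\ep$ as above with $J^\ep\in\mathcal U$. Choose regular structures $J$ near $J^\ep$ and $J'$ near $I_\ep$ that correspond under $\Phi_\ep$ on $X(0.2)$. This is possible because regularity is open and dense: perturb one structure and then the other, copying each perturbation across with a cutoff.

For these choices, $\Phi_\ep$ is a bijection on relevant strips. By Lemma~\ref{lem:embed}(a), it preserves the powers of $U$. It also preserves the weights defined by curves $\gamma\subset\Sigma$ away from the necks, and these curves represent all of $H_1(Y)$. So the two complexes are equal, together with their operators $A_\gamma$. Propositions~\ref{prop:floer} and~\ref{prop:same} remove the dependence on our choices.
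\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\s$. Strongly $\s$-admissible real diagrams exist, by Proposition~\ref{prop:stable} and Lemma~\ref{lem:area}. Given two of them, Proposition~\ref{prop:stable} lets us stabilize both until their splittings are isotopic. The stabilized diagrams are still strongly admissible, and by Proposition~\ref{prop:stab} their complexes are equivalent to the original ones.

An isotopy of $Y$ carries a diagram and its auxiliary data to isomorphic ones, and acts trivially on $H_1(Y)$ and on real $\mathrm{Spin}^c$-structures. So we may assume that the splittings coincide, and Proposition~\ref{prop:same} gives an equivalence of the complexes $\CFR^-$. Tensoring over $\F[U]$ gives the other three versions. Taking homology and summing over $\s$ completes the proof.
\end{proof}

\end{document}
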